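\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\supp}{supp}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{Quotients of uniformly convex HI spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Argyros and Felouzis proved that every infinite dimensional Banach space not containing $\ell_1$ has an infinite dimensional subspace which is a quotient of a hereditarily indecomposable (HI) space, and that $L_p$, $1<p<\infty$, is itself such a quotient. We prove the uniformly convex versions of both theorems. Every infinite dimensional superreflexive space has an infinite dimensional subspace which is a quotient of a uniformly convex HI space. Every separable uniformly curved space of power type is a quotient of a uniformly convex HI space and a subspace of a uniformly convex indecomposable space. This applies to $\ell_2$, to $L_p$, and to all separable superreflexive lattices and noncommutative $L_p$-spaces. The main step is the construction of a twisted sum of Ferenczi's space and $\ell_p$ whose quotient map is strictly singular.
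\end{abstract}

\maketitle

\section{Introduction}

An infinite dimensional Banach space is hereditarily indecomposable (HI) if none of its subspaces is the direct sum of two infinite dimensional subspaces. Since the first example of W.~T.~Gowers and B.~Maurey \cite{GM}, a recurring question has been how much classical structure such a space can carry. It contains no unconditional basic sequence, but its quotients can be almost arbitrary. S.~A.~Argyros and V.~Felouzis \cite{AF} proved that $L_p$, $1<p<\infty$, is a quotient of an HI space, and that every infinite dimensional space contains either $\ell_1$ or an infinite dimensional quotient of an HI space. It was later shown that every separable space not containing $\ell_1$ is a quotient of an HI space \cite{AT}, and that the HI space can be taken reflexive when the given space is reflexive \cite{AR}. In another direction, V.~Ferenczi \cite{F} constructed a uniformly convex HI space $\F$.

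The problem considered here is whether these two phenomena can occur in the same space, that is, whether the theorems of \cite{AF} hold among uniformly convex spaces. As far as we know, it was open even whether $\ell_2$ is a quotient of a uniformly convex HI space. The method of \cite{AF} produces copies of $\ell_1^n$ at two places. The auxiliary space which carries the quotient map is built from them, and the norm which imposes the HI property is saturated with $\ell_1^n$-averages. Our first result is the uniformly convex form of the Argyros--Felouzis dichotomy.

\begin{theorem}\label{thA}
Every infinite dimensional superreflexive Banach space has an infinite dimensional subspace which is a quotient of a uniformly convex HI space.
\end{theorem}

For the classical superreflexive spaces it is not necessary to pass to a subspace. We prove this for G.~Pisier's uniformly curved spaces of power type, which are, up to isomorphism, the subspaces of quotients of $\theta$-Hilbertian spaces \cite{P2}. The definition is recalled in Section~\ref{scurved}.

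\begin{theorem}\label{thB}
Let $Z$ be a separable uniformly curved space of power type, for example a separable superreflexive Banach lattice or a separable noncommutative $L_p$-space with $1<p<\infty$.
\begin{enumerate}
\item $Z$ is a quotient of a separable uniformly convex HI space.
\item $Z$ embeds into a separable uniformly convex space all of whose infinite dimensional quotients are indecomposable.
\item For every $1<r<\infty$, $Z$ is a quotient of a separable uniformly convex $\ell_r$-saturated space.
\end{enumerate}
\end{theorem}

Both theorems hold for real and for complex scalars. We do not know whether Theorem~\ref{thB} holds for every separable superreflexive space.

Let us describe the construction when the quotient is $\ell_p$. We look for an exact sequence
\[
0\longrightarrow \F\longrightarrow X\longrightarrow \ell_p\longrightarrow 0
\]
with strictly singular quotient map. Then $X$ is HI because $\F$ is, and $X$ is superreflexive by the three-space theorem of \cite{ELP}. Thus no modulus of convexity has to be estimated. HI spaces were obtained from strictly singular quotient maps by Castillo, Ferenczi and Gonz\'alez \cite{CFG}, with both kernel and quotient equal to $\F$, and by Argyros, Manoussakis and Motakis \cite{AMM}, for kernels defined by norming sets. In neither construction is the quotient chosen in advance.

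The difference between $\F$ and $\ell_p$ is small. On vectors with $n$ nonzero coordinates the two norms differ by a factor $o(\log n)$, whereas a map of the type introduced by N.~J.~Kalton and N.~T.~Peck \cite{KP} deviates from linearity on sums of $n$ vectors by a factor $\log n$. This does not suffice by itself. For the Kalton--Peck map the deviation is spread over the supports of the $n$ vectors, and in an arbitrary subspace we have no control of their size. We need a map whose deviation is concentrated on about $n$ coordinates, in every subspace.

The maps that we use have the form
\[
\Omega(z)=\sum_{s\in\T\setminus\{\emptyset\}}f_s(z)\,w_s(z)\,e_s ,
\]
where $\T$ is a countably branching tree. The functionals $f_s$ along the branches form special sequences in the sense of \cite{MR} and \cite{GM}, coded by the asymptotic sets of E.~Odell and Th.~Schlumprecht \cite{OS}. Each $f_s$ is paired with its own coordinate $e_s$ of the kernel; a pairing of this kind is used in the special functionals of \cite{AMM}. The new ingredient is the weight $w_s(z)$. It is a truncated logarithm of the ratio between the mass that $z$ puts on the subtree starting at $s$ and the mass that it puts on the rest of the subtree starting at the predecessor of $s$. This weight selects at most one successor of each node, and a maximal inequality on the tree shows that $\Omega$ is quasi-linear.

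The paper has eight sections. Sections~\ref{skernel} and \ref{sseminorms} contain the properties of the kernel and of the quotient that we need. In Section~\ref{smaps} we define the quasi-linear maps, and in Section~\ref{sX} we prove that the resulting space is HI. In Section~\ref{scurved} we show that every separable uniformly curved space of power type is a quotient of a space to which this construction applies, and we prove Theorem~\ref{thB}. Section~\ref{sgeneral} concerns arbitrary superreflexive spaces, and the last section contains two problems.

\section{Ferenczi's space and a criterion for the HI property}\label{skernel}

Subspaces are closed, and quotients and embeddings are understood up to isomorphism. A space is superreflexive if and only if it has an equivalent uniformly convex norm \cite{E}, so it is enough to construct superreflexive spaces. Throughout, $1<p<\infty$ and $1/p+1/p'=1$.

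We shall use two known facts about extensions. In the first, local convexity is due to Kalton \cite{K} and superreflexivity to Enflo, Lindenstrauss and Pisier \cite{ELP}.

\begin{theorem}\label{threespace}
Let $X$ be a quasi-Banach space and $Y$ a subspace of $X$. If $Y$ and $X/Y$ are isomorphic to superreflexive Banach spaces, then so is $X$.
\end{theorem}

The second is \cite[Lemma 7.1]{CFG}; see also \cite[Proposition 6.1]{AMM}.

\begin{proposition}\label{criterion}
Let $Y$ be an HI subspace of a Banach space $X$. If the quotient map $X\to X/Y$ is strictly singular, then $X$ is HI.
\end{proposition}

The next definition isolates the estimates that we require of the kernel.

\begin{definition}\label{admissible}
A Banach space $Y$ with a normalized basis $(y_i)$ is \emph{$p$-admissible} if the following hold.
\begin{enumerate}
\item $\|\sum_k x_k\|\le(\sum_k\|x_k\|^p)^{1/p}$ for every finite sequence $(x_k)$ of successive blocks of $(y_i)$.
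\item There are numbers $\lambda(n)>0$ with $\lambda(n)/\log n\to0$ such that
\[
\Big\|\sum_i a_iy_i\Big\|\ge\frac{\|a\|_p}{\lambda(n)}
\]
whenever $a=(a_i)$ has at most $n$ nonzero coordinates.
\end{enumerate}
\end{definition}

We identify such a space with a space of scalar sequences. By (1) it contains $\ell_p$ as a set, and $\|a\|_Y\le\|a\|_p$.

\begin{proposition}\label{kernel}
For every $1<p<\infty$ and for either scalar field there is a superreflexive $p$-admissible HI space.
\end{proposition}

\begin{proof}
Choose $q>p$ and $0<\theta<1$ with $1/p=1-\theta+\theta/q$. Ferenczi's space $\F$ with parameters $q,\theta$ is a complex uniformly convex HI space with a basis. By \cite[Proposition 1]{F}, all successive blocks $x_1<\dots<x_n$ in $\F$ satisfy
\begin{equation}\label{ferenczi}
\frac{1}{(\log_2(n+1))^{1-\theta}}\Big(\sum_{k=1}^n\|x_k\|^p\Big)^{1/p}
\le\Big\|\sum_{k=1}^nx_k\Big\|\le\Big(\sum_{k=1}^n\|x_k\|^p\Big)^{1/p}.
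\end{equation}
This settles the complex case.

For the real case apply Gowers' dichotomy \cite{G} to the closed real span of the basis of $\F$. We obtain a normalized block sequence $(u_i)$ whose closed real span either is HI or has $(u_i)$ as an unconditional basis. This span is $p$-admissible by \eqref{ferenczi}, so it remains to exclude the second alternative. We show that it would give an unconditional basic sequence in the complex space $\F$.

Suppose first that there are $m$ and $c>0$ such that $\|v+iw\|\ge c\|v\|$ for all $v,w$ in the real span of $(u_k)_{k\ge m}$. Then also $\|v+iw\|=\|w-iv\|\ge c\|w\|$, and $(u_k)_{k\ge m}$ is unconditional over $\mathbb C$. Otherwise there are successive finite intervals $I_k$ and vectors $v_k,w_k$ in the real span of $(u_j)_{j\in I_k}$ with $\|v_k\|=1$ and $\|iv_k-w_k\|\le2^{-k}$. For finitely many scalars $c_k=a_k+ib_k$ and any choice of signs,
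\[
\Big\|\sum_k\pm c_kv_k-\sum_k\pm(a_kv_k+b_kw_k)\Big\|\le\max_k|c_k|\le C\Big\|\sum_kc_kv_k\Big\|.
\]
Changes of sign are uniformly bounded in the second sum on the left. Hence $(v_k)$ is unconditional over $\mathbb C$.
\end{proof}

\section{Seminorms on subspaces of $\ell_p$-sums}\label{sseminorms}

We now describe the spaces which will serve as quotients.

\begin{definition}
A separable infinite dimensional space $Z$ is \emph{of class $\D_p$} if it is a subspace of an $\ell_p$-sum $\E=(\sum_m\oplus E_m)_p$ of Banach spaces, and every coordinate map $Z\to E_m$ is strictly singular.
\end{definition}

Every infinite dimensional subspace of an $\ell_p$-sum of finite dimensional spaces is of class $\D_p$. In general, the projection $P_m$ onto the first $m$ coordinates is strictly singular on $Z$, being a finite sum of strictly singular operators. The gliding hump argument therefore gives the following. For every infinite dimensional subspace $Z_0$ of $Z$, every $m$ and every $\rho>0$, there are unit vectors $z_k\in Z_0$ and successive finitely supported unit vectors $x_k\in\E$ such that
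\begin{equation}\label{hump}
P_mx_k=0\quad\text{for all }k,\qquad \sum_{k=1}^\infty\|z_k-x_k\|<\rho .
\end{equation}
In particular $Z$ is $\ell_p$-saturated.

We use the solution of the distortion problem in the following form \cite[Section~3]{OS}.

\begin{theorem}[Odell--Schlumprecht]\label{OS}
For every $\e>0$ there are subsets $C_j$, $j\in\N$, of the unit sphere of real $\ell_2$, each at distance zero from the unit sphere of every infinite dimensional subspace, such that $\langle|x|,|y|\rangle\le\e$ whenever $x\in C_i$, $y\in C_j$ and $i\ne j$.
\end{theorem}

Let $B_j=\{x^2:x\in C_j\}$, where squares are taken coordinatewise. These are sets of probability vectors on $\N$, and they have two properties.
\begin{itemize}
\item[(B1)] $\|u\wedge v\|_1\le\e$ whenever $u\in B_i$, $v\in B_j$ and $i\neq j$.
\item[(B2)] If $(u_k)$ is an infinite sequence of successive finitely supported probability vectors and $j\in\N$, then some finite convex combination of the $u_k$ is at $\ell_1$-distance less than $\e$ from an element of $B_j$.
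\end{itemize}
The first follows from $u\wedge v\le\sqrt{uv}$. For the second, apply the theorem to the span of the vectors $\sqrt{u_k}$ and use $\|x^2-y^2\|_1\le2\|x-y\|_2$ for unit vectors $x,y$.

\begin{proposition}\label{seminorms}
Let $Z$ be of class $\D_p$, $N\in\N$ and $0<\delta<1$. There are seminorms $|\cdot|_j\le\|\cdot\|$ on $Z$, $j\in\N$, with the following properties.
\begin{enumerate}
\item $\sum_{j\in A}|z|_j^p\le2\|z\|^p$ for all $z\in Z$ and all $A\subset\N$ with $\#A\le N$.
\item For every infinite dimensional subspace $Z_0$ of $Z$, every $j\in\N$ and every $y\in Z$ there is a unit vector $z\in Z_0$ such that
\[
|z|_j>1-\delta,\qquad |z|_i<\delta\ \text{ for all }i\ne j,\qquad\|y+z\|^p\le\|y\|^p+2 .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $0<\e<\delta/2$ with $(1+N\e^{1/p'})^p\le2$ and $(2\e)^{1/p}+(2\e)^{1/p'}<\delta/2$, and take the corresponding sets $B_j$. For $z\in\E$ put
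\begin{equation}\label{defseminorm}
|z|_j=\sup_{u\in B_j}\sum_m u(m)^{1/p'}\|z(m)\| .
\end{equation}
By H\"older's inequality $|z|_j\le\|z\|$.

(1) Choose $u_j\in B_j$ for $j\in A$. The sets
\[
G_j=\{m:u_j(m)>u_i(m)\text{ for all }i\in A\setminus\{j\}\}
\]
are disjoint, and (B1) gives $\sum_{m\notin G_j}u_j(m)\le N\e$. Hence
\[
\sum_mu_j(m)^{1/p'}\|z(m)\|\le\|1_{G_j}z\|+(N\e)^{1/p'}\|z\| .
\]
The $\ell_p(A)$-norm of the right side is at most $(1+N\e^{1/p'})\|z\|$, which proves (1).

(2) Take $(z_k)$ and $(x_k)$ as in \eqref{hump}, with $m$ and $\rho$ to be chosen. Apply (B2) to the probability vectors $(\|x_k(l)\|^p)_l$. We obtain $u\in B_j$ and a finite convex combination, with coefficients $a_k$, such that the unit vector $x=\sum_ka_k^{1/p}x_k$ and the probability vector $h=(\|x(l)\|^p)_l$ satisfy $\|h-u\|_1<\e$. Then
\[
|x|_j\ge\|u\wedge h\|_1\ge1-\e .
\]
If $v\in B_i$ and $i\ne j$, then $\|v\wedge h\|_1\le2\e$. We apply H\"older's inequality separately on $\{v\le h\}$ and on $\{v>h\}$ to get
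\[
\sum_lv(l)^{1/p'}h(l)^{1/p}\le(2\e)^{1/p'}+(2\e)^{1/p}.
\]
Thus $|x|_i<\delta/2$. Let $z$ be the normalization of $\sum_ka_k^{1/p}z_k$. Then $\|z-x\|<2\rho$, so the first two inequalities in (2) hold if $\rho<\delta/4$. Since $P_my$ and $x$ have disjoint supports,
\[
\|y+z\|\le(\|y\|^p+1)^{1/p}+\|y-P_my\|+2\rho .
\]
The third inequality follows if $m$ is large and $\rho$ is small.
\end{proof}

\section{The definition of the maps $\Omega_n$}\label{smaps}

\subsection{Logarithmic weights on a tree}
Let $\T$ be the tree of all finite sequences of positive integers, with root $\emptyset$, and let $\T'=\T\setminus\{\emptyset\}$. For $t\in\T$ we denote by $S_t$ the set of immediate successors of $t$, and by $\T_t$ the set of all extensions of $t$, including $t$ itself. A \emph{mass} is a finitely supported function $\alpha:\T\to[0,\infty)$. We write $\alpha(A)=\sum_{t\in A}\alpha_t$ and $\log^+x=\log\max\{x,1\}$.

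\begin{definition}
Let $\alpha$ be a mass, $\tau>0$, $t\in\T$ and $s\in S_t$. If $\alpha_t>0$ we set
\[
w_s(\alpha,\tau)=\min\Big\{\log^+\frac{\alpha(\T_s)}{\alpha(\T_t\setminus\T_s)},\ \log^+\frac{\alpha_t}{\tau}\Big\}.
\]
If $\alpha_t=0$ we set $w_s(\alpha,\tau)=0$.
\end{definition}

If $w_s(\alpha,\tau)>0$, then $\alpha(\T_s)>\alpha(\T_t)/2$. Therefore
\begin{equation}\label{onechild}
\text{for each $t$ there is at most one $s\in S_t$ with $w_s(\alpha,\tau)\ne0$.}
\end{equation}
We need to know that the weights change little, on average, when the mass is enlarged. This rests on the usual maximal inequality for nested sets.

\begin{lemma}\label{maximal}
Let $\alpha\le\beta$ be masses. For $t\in\supp\alpha$ let $G_t$ be a subset of $\T$ containing $t$, and assume that any two of these sets are nested or disjoint. Then
\[
\sum_{t\in\supp\alpha}\alpha_t\Big(\log\frac{\beta(G_t)}{\alpha(G_t)}\Big)^p\le\Gamma(p+1)\,\beta(\T).
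\]
\end{lemma}

\begin{proof}
For $r>0$ let $A_r=\{t\in\supp\alpha:\beta(G_t)>e^r\alpha(G_t)\}$. The maximal members of the finite family $\{G_t:t\in A_r\}$ are disjoint and cover $A_r$. Hence $\alpha(A_r)\le e^{-r}\beta(\T)$. Now integrate against $pr^{p-1}\,dr$.
\end{proof}

\begin{lemma}\label{stability}
There is a constant $C$, depending only on $p$, such that for all masses $\alpha\le\beta$ and all $0<\sigma\le\tau$,
\[
\Big(\sum_{t\in\T}\alpha_t\sum_{s\in S_t}|w_s(\alpha,\sigma)-w_s(\beta,\tau)|^p\Big)^{1/p}
\le C\Big(\beta(\T)^{1/p}+\alpha(\T)^{1/p}\log\frac\tau\sigma\Big).
\]
\end{lemma}

\begin{proof}
Let $t\in\supp\alpha$. If some $s\in S_t$ satisfies $\alpha(\T_s)>\alpha(\T_t)/2$, put $R_t=\T_t\setminus\T_s$. Otherwise put $R_t=\T_t$. In both cases $t\in R_t$. Any two of these sets are nested or disjoint. This is clear for incomparable nodes. If $t'$ properly extends $t$, then $\T_{t'}$ lies in a single $\T_s$ with $s\in S_t$, so it is either contained in $R_t$ or disjoint from it.

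For $s\in S_t$ write
\[
\ell_s(\alpha)=\log^+\frac{\alpha(\T_s)}{\alpha(\T_t\setminus\T_s)}
=\log\frac{\max\{\alpha(\T_s),\alpha(\T_t\setminus\T_s)\}}{\alpha(\T_t\setminus\T_s)},
\]
and define $\ell_s(\beta)$ in the same way. The last numerator lies between $\alpha(\T_t)/2$ and $\alpha(\T_t)$. Both numerator and denominator increase when $\alpha$ is replaced by $\beta$. It follows that
\[
\ell_s(\beta)-\ell_s(\alpha)\le\log\frac{2\beta(\T_t)}{\alpha(\T_t)},
\qquad
\ell_s(\alpha)-\ell_s(\beta)\le\log\frac{\beta(R_t)}{\alpha(R_t)} .
\]
For the second inequality, note that the left side can be positive only if $\ell_s(\alpha)>0$, and then $R_t=\T_t\setminus\T_s$. Taking the other term of the minimum into account, we obtain
\[
|w_s(\alpha,\sigma)-w_s(\beta,\tau)|
\le\log\frac{2\tau}{\sigma}+\log\frac{\beta(\T_t)}{\alpha(\T_t)}+\log\frac{\beta(R_t)}{\alpha(R_t)}+\log\frac{\beta_t}{\alpha_t}.
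\]
By \eqref{onechild} the left side is nonzero for at most two $s\in S_t$. The result follows from Minkowski's inequality and Lemma~\ref{maximal}, applied to the families $(\T_t)$, $(R_t)$ and $(\{t\})$.
\end{proof}

\subsection{The quasi-linear estimate}
Let $Z$ be of class $\D_p$ and fix an integer $n\ge16$. Put $\tau=n^{-2}$ and $N=2n^2$, and choose $0<\delta<1/(2n)$ so that
\begin{equation}\label{delta}
(2n\delta)^p\le\tau/2,\qquad(1-2n\delta)^p\ge1/2,\qquad(1+2n\delta)^p\le2 .
\end{equation}
Take the seminorms of Proposition~\ref{seminorms} for $N$ and $\delta$, and index them by the countable set $\T$. Since $Z$ is separable, the Hahn--Banach theorem gives functionals $f_s\in Z^*$, $s\in\T'$, with
\begin{equation}\label{norming}
|z|_t=\sup_{s\in S_t}|f_s(z)|\qquad(z\in Z,\ t\in\T).
\end{equation}
For $z\in Z$ put
\[
\alpha^z_t=\begin{cases}|z|_t^p&\text{if }|z|_t^p>\tau\|z\|^p,\\0&\text{otherwise.}\end{cases}
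\]
As $N\tau=2$, Proposition~\ref{seminorms}(1) shows that $\alpha^z$ has fewer than $N$ nonzero values. Applying it once more, we get
\begin{equation}\label{totalmass}
\alpha^z(\T)\le2\|z\|^p .
\end{equation}

\begin{definition}
The map $\Omega_n:Z\to\ell_p(\T')$ is given by $\Omega_n(0)=0$ and
\[
\Omega_n(z)=\big(f_s(z)\,w_s(\alpha^z,\tau\|z\|^p)\big)_{s\in\T'}\qquad(z\ne0).
\]
\end{definition}

The weights do not change when $z$ is multiplied by a nonzero scalar. Hence $\Omega_n(cz)=c\,\Omega_n(z)$ for all scalars $c$.

\begin{proposition}\label{quasilinear}
There is a constant $C_p$, depending only on $p$, such that for all $z,z_1,z_2\in Z$,
\begin{gather}
\|\Omega_n(z)\|_p\le4(\log n)\|z\|,\label{bounded}\\
\|\Omega_n(z_1+z_2)-\Omega_n(z_1)-\Omega_n(z_2)\|_p\le C_p(\|z_1\|+\|z_2\|).\label{ql}
\end{gather}
\end{proposition}

\begin{proof}
Since $\alpha^z_t\le\|z\|^p$, all weights in $\Omega_n(z)$ are at most $\log(1/\tau)=2\log n$. So \eqref{bounded} follows from \eqref{onechild}, \eqref{norming} and \eqref{totalmass}.

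For \eqref{ql} assume that $\|z_1\|+\|z_2\|=1$. Put $z_3=z_1+z_2$ and $\beta=\alpha^{z_1}+\alpha^{z_2}+\alpha^{z_3}$, so that $\beta(\T)\le6$. The map
\[
\Lambda z=\big(f_s(z)\,w_s(\beta,\tau)\big)_{s\in\T'}
\]
is linear. It is therefore enough to bound $\|\Omega_n(z)-\Lambda z\|_p$ when $z$ is one of $z_1,z_2,z_3$. We may assume $0<\|z\|\le1$.

Consider first the coordinates $s\in S_t$ with $\alpha^z_t>0$. There $|f_s(z)|^p\le\alpha^z_t$. By Lemma~\ref{stability} with $\sigma=\tau\|z\|^p$, the $\ell_p$-norm of $\Omega_n(z)-\Lambda z$ over all these coordinates is at most
\[
C\big(6^{1/p}+2^{1/p}p\,\|z\|\log(1/\|z\|)\big),
\]
which is bounded in terms of $p$.

If $\alpha^z_t=0$ and $s\in S_t$, then $\Omega_n(z)$ vanishes at $s$ and $|f_s(z)|^p\le\tau$. By \eqref{onechild} and the inequality $\log^+x\le px^{1/p}$, the sum of $|(\Lambda z)_s|^p$ over all such coordinates is at most
\[
\sum_t\tau\Big(\log^+\frac{\beta_t}{\tau}\Big)^p\le p^p\beta(\T)\le6p^p .\qedhere
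\]
\end{proof}

\subsection{Dependent sequences}
We keep the notation of the previous subsection.

\begin{definition}
A sequence $(z_k)_{k=1}^{2n}$ of unit vectors in $Z$ is \emph{$n$-dependent} if $\|\sum_{k=1}^{2n}z_k\|^p\le4n$ and there are nodes $s_0=\emptyset$ and $s_k\in S_{s_{k-1}}$, $1\le k\le2n$, such that
\[
|f_{s_k}(z_k)|>1-\delta\qquad\text{and}\qquad|z_k|_t<\delta\ \text{ for all }t\ne s_{k-1}.
\]
\end{definition}

Such sequences can be chosen one term at a time. Given $z_1,\dots,z_{k-1}$ and $s_{k-1}$, apply Proposition~\ref{seminorms}(2) with the index $s_{k-1}$ and with $y=z_1+\dots+z_{k-1}$ to obtain $z_k$. Then use \eqref{norming} to choose $s_k$. Observe that $z_k$ may be taken in any infinite dimensional subspace, and that this subspace may depend on the earlier choices.

\begin{proposition}\label{dependent}
Let $(z_k)_{k=1}^{2n}$ be $n$-dependent and let $z=\sum_{k=1}^{2n}z_k$. Then $\Omega_n(z_k)=0$ for every $k$, the vector $\Omega_n(z)$ has at most $2n$ nonzero coordinates, and
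\[
\|\Omega_n(z)\|_p\ge\tfrac12\,n^{1/p}\log(n/8).
\]
\end{proposition}

\begin{proof}
Since $\delta^p\le\tau$, the mass $\alpha^{z_k}$ is supported by the single node $s_{k-1}$. All its weights vanish, so $\Omega_n(z_k)=0$.

For $1\le k\le2n$ we have
\[
1-2n\delta\le|f_{s_k}(z)|\le|z|_{s_{k-1}}\le1+2n\delta,
\]
while $|z|_t\le2n\delta$ for $t\notin\{s_0,\dots,s_{2n-1}\}$. By \eqref{delta} it follows that $1/2\le\|z\|^p\le4n$. The threshold $\tau\|z\|^p$ thus lies between $\tau/2$ and $4/n\le1/4$. Consequently the support of $\alpha^z$ is exactly $\{s_0,\dots,s_{2n-1}\}$, and its values there lie in $[1/2,2]$. By \eqref{onechild}, $\Omega_n(z)$ has at most $2n$ nonzero coordinates.

Let $1\le k\le n$. Then
\[
\alpha^z(\T_{s_k})\ge\frac n2,\qquad
\alpha^z(\T_{s_{k-1}}\setminus\T_{s_k})\le2,\qquad
\frac{\alpha^z_{s_{k-1}}}{\tau\|z\|^p}\ge\frac n8 .
\]
Hence the weight at $s_k$ is at least $\log(n/8)$. Since $|f_{s_k}(z)|\ge1/2$, the lower estimate follows.
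\end{proof}

\section{The space $X$ and its HI property}\label{sX}

In this section $Y$ is a $p$-admissible space, with function $\lambda$, and $Z$ is of class $\D_p$.

\subsection{The definition of $X$}
Choose inductively first $c_l>0$ and then an integer $n_l\ge16$ so that
\begin{gather}
c_l\le2^{-l},\qquad c_l\le2^{-l}n_j^{-2}\ \text{ for all }j<l,\label{small}\\
\frac{c_l\log(n_l/8)}{\lambda(2n_l)}\ge l(1+b_l),\qquad\text{where }b_l=4\sum_{j<l}c_j\log n_j .\label{large}
\end{gather}
This is possible because $\lambda(n)/\log n\to0$.

Let $\omega$ be the space of all scalar sequences. Partition $\N$ into infinite sets $M_l$ and identify each $M_l$ with $\T'$. Let $\Theta_l(z)\in\omega$ be the copy of $c_l\Omega_{n_l}(z)$ supported by $M_l$, and define, coordinatewise,
\[
\Omega(z)=\sum_{l=1}^\infty\Theta_l(z)\in\omega .
\]
The map $\Omega$ is homogeneous. By \eqref{ql} and \eqref{small}, the sequence $\Omega(z_1+z_2)-\Omega(z_1)-\Omega(z_2)$ belongs to $\ell_p\subset Y$, and its norm in $Y$ is at most $C_p(\|z_1\|+\|z_2\|)$. As in \cite{KP}, it follows that
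\[
X=\{(y,z)\in\omega\times Z:\ y-\Omega(z)\in Y\}
\]
is a linear space with the quasi-norm
\[
\|(y,z)\|=\|y-\Omega(z)\|_Y+\|z\| .
\]
The operator $Q(y,z)=z$ maps the unit ball of $X$ onto that of $Z$, and its kernel is isometric to $Y$. Since $Y$ and $Z$ are complete and separable, so is $X$.

\subsection{The strict singularity of $Q$}

\begin{theorem}\label{singular}
The quotient map $Q:X\to Z$ is strictly singular.
\end{theorem}

\begin{proof}
Suppose not. Then there are an infinite dimensional subspace $Z_0$ of $Z$, a linear map $L:Z_0\to\omega$ and a constant $K$ with
\[
\|Lz-\Omega(z)\|_Y\le K\|z\|\qquad(z\in Z_0).
\]
Fix $l$ and write $n=n_l$. For $z\in Z_0$ put $r(z)=Lz-\sum_{j\ge l}\Theta_j(z)$. By \eqref{bounded}, $r(z)$ belongs to $Y$ and
\begin{equation}\label{rbound}
\|r(z)\|_Y\le(K+b_l)\|z\| .
\end{equation}

Every coordinate of $\Omega$ is the product of a bounded linear functional and a bounded function. In particular the coordinates of $L$ are bounded linear functionals on $Z_0$. By intersecting finitely many kernels we find, for each $m\ge1$, a finite codimensional subspace $Z_m$ of $Z_0$ on which the first $m$ coordinates of $r$ vanish.

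We choose an $n$-dependent sequence $(z_k)_{k=1}^{2n}$ and integers $0=m_0<m_1<\dots<m_{2n}$ as follows. At step $k$ we take $z_k\in Z_{m_{k-1}}$. We then take $m_k$ so large that the part of $r(z_k)$ supported after $m_k$ has norm at most $1/(2n)$. Thus, up to errors of total norm at most $1$, the vectors $r(z_k)$ are successive blocks of norm at most $K+b_l+1$. Put $z=\sum_{k=1}^{2n}z_k$. Definition~\ref{admissible}(1), the estimate \eqref{rbound} and the bound $\|z\|^p\le4n$ give
\begin{equation}\label{upper}
\Big\|\sum_{k=1}^{2n}r(z_k)-r(z)\Big\|_Y\le7(K+b_l+1)\,n^{1/p}.
\end{equation}

On the other hand, $L$ is linear and $\Theta_l(z_k)=0$ by Proposition~\ref{dependent}. Hence
\begin{equation}\label{identity}
\sum_{k=1}^{2n}r(z_k)-r(z)=\Theta_l(z)+\sum_{j>l}\Big(\Theta_j(z)-\sum_{k=1}^{2n}\Theta_j(z_k)\Big).
\end{equation}
Apply \eqref{ql} $2n-1$ times and use \eqref{small}. The $j$-th term of the last sum has $\ell_p$-norm at most $4n^2C_pc_j\le4C_p2^{-j}$, so this sum has norm at most $4C_p$ in $Y$. Finally, Proposition~\ref{dependent}, Definition~\ref{admissible}(2) and \eqref{large} yield
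\[
\|\Theta_l(z)\|_Y\ge\frac{c_l\,n^{1/p}\log(n/8)}{2\lambda(2n)}\ge\frac l2\,(1+b_l)\,n^{1/p}.
\]
Comparing with \eqref{upper} and \eqref{identity}, we obtain $l\le14(K+1)+8C_p$. Since $l$ was arbitrary, this is a contradiction.
\end{proof}

\begin{corollary}\label{HIquotient}
Every superreflexive space of class $\D_p$ is a quotient of a separable uniformly convex HI space. For complex scalars the kernel can be taken isomorphic to Ferenczi's space $\F$ with exponent $p$. In particular this holds for $\ell_p$.
\end{corollary}

\begin{proof}
Take $Y$ from Proposition~\ref{kernel}. By Theorem~\ref{threespace}, $X$ is isomorphic to a superreflexive Banach space. It is HI by Theorem~\ref{singular} and Proposition~\ref{criterion}.
\end{proof}

\section{The case of uniformly curved spaces}\label{scurved}

For a Banach space $Z$ and $\e>0$, let $\Delta_Z(\e)$ be the supremum of the norms of
\[
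T\otimes I_Z:L_2(\mu;Z)\to L_2(\nu;Z)
\]
over all measures $\mu,\nu$ and all operators $T$ which have norm at most $1$ from $L_1(\mu)$ to $L_1(\nu)$ and from $L_\infty(\mu)$ to $L_\infty(\nu)$, and norm at most $\e$ from $L_2(\mu)$ to $L_2(\nu)$. Always $\Delta_Z(\e)\le1$. The space $Z$ is \emph{uniformly curved of power type} if $\Delta_Z(\e)=O(\e^\kappa)$ for some $0<\kappa\le1$.

We recall some facts from \cite{P2}. This property is an isomorphic invariant, it implies superreflexivity, and it passes to subspaces, quotients and duals. Separating real and imaginary parts, one sees that a real space has it if and only if its complexification does. By interpolation it holds for every complex interpolation space $(Z_0,H)_\theta$ with $H$ a Hilbert space and $0<\theta<1$. It therefore holds for superreflexive Banach lattices \cite{P1} and for noncommutative $L_p$-spaces, $1<p<\infty$ \cite{PX}. By \cite[Corollary 6.7]{P2} it characterizes the spaces isomorphic to a subspace of a quotient of a $\theta$-Hilbertian space for some $\theta>0$.

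In the next three statements $Z$ is separable, infinite dimensional and uniformly curved of power type, and $U:\ell_1\to Z$ is a surjection of norm one. We shall factor $U$ through a superreflexive space of class $\D_p$. The letter $C$ denotes constants which may change from line to line. The first lemma is a duality argument of the kind used in \cite{P2}.

\begin{lemma}\label{hilbert}
There are an operator $T:\ell_1\to\ell_2$ with $\|T\|\le1$ and a number $0<b<1$ such that
\[
\|Ua\|\le C\|a\|_1^{1-b}\|Ta\|_2^{\,b}\qquad(a\in\ell_1).
\]
\end{lemma}

\begin{proof}
Let $z_j=Ue_j$, let $(g_i)$ be a $1$-norming sequence in the unit ball of $Z^*$, and put $K_{ij}=g_i(z_j)$. Choose $C_1>0$ with $2\Delta_Z(2\e)\le C_1\e^\kappa$ for $0<\e\le1$. Fix such an $\e$ and put $d=C_1\e^\kappa$.

For $m\in\N$ let $\mathcal G$ be the set of $m\times m$ matrices $(\langle\eta_j,\xi_i\rangle)$ with $\xi_i,\eta_j$ in the unit ball of a Hilbert space. Let $\mathcal B$ be the set of $m\times m$ matrices with entries of modulus at most $1$. Both sets are compact, convex and balanced. We claim that
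\begin{equation}\label{claim}
(K_{ij})_{i,j\le m}\in d\,(\e^{-1}\mathcal G+\mathcal B).
\end{equation}
Otherwise separation gives a matrix $A$ with $|\sum A_{ij}K_{ij}|>d$, with $\sum|A_{ij}|\le1$, and with $|\sum A_{ij}x_iy_j|\le\e$ for all scalars $|x_i|,|y_j|\le1$. By Grothendieck's factorization theorem (see \cite{P3}), whose constant is less than $2$, there are probability vectors $\nu^0,\mu^0$ such that
\[
\Big|\sum_{i,j}A_{ij}x_iy_j\Big|\le2\e\,\|x\|_{L_2(\nu^0)}\|y\|_{L_2(\mu^0)}\qquad\text{for all }x,y .
\]
Put $\nu_i=\nu^0_i+\sum_j|A_{ij}|$ and $\mu_j=\mu^0_j+\sum_i|A_{ij}|$, and discard the indices of measure zero. The measures $\nu,\mu$ have total mass at most $2$. The operator $y\mapsto(\nu_i^{-1}\sum_jA_{ij}y_j)_i$ from $L_r(\mu)$ to $L_r(\nu)$ has norm at most $1$ for $r=1,\infty$, and at most $2\e$ for $r=2$. Applying it to $(z_j)$ and pairing with $(g_i)$ gives $|\sum A_{ij}K_{ij}|\le2\Delta_Z(2\e)\le d$. This contradiction proves \eqref{claim}.

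An ultraproduct over $m$ now gives vectors $\xi_i,\eta_j$, $i,j\in\N$, in the unit ball of a Hilbert space such that $|K_{ij}-d\e^{-1}\langle\eta_j,\xi_i\rangle|\le d$. The operator $T_\e a=\sum_ja_j\eta_j$ maps $\ell_1$ into a separable Hilbert space, has norm at most $1$, and satisfies
\[
\|Ua\|\le C_1\e^\kappa\big(\e^{-1}\|T_\e a\|+\|a\|_1\big).
\]
Let $Ta=(2^{-k}T_{2^{-k}}a)_{k\ge1}$, regarded as an element of $\ell_2$. Then $\|T\|\le1$, and for $\e=2^{-k}$ and $\|a\|_1=1$ we have
\[
\|Ua\|\le C_1\e^\kappa(\e^{-2}\|Ta\|+1).
\]
If $Ta=0$, this gives $Ua=0$. Otherwise choose $k\ge1$ with $\e\le\|Ta\|^{1/2}\le2\e$. We get $\|Ua\|\le5C_1\|Ta\|^{\kappa/2}$, so $b=\kappa/2$ works.
\end{proof}

Next we replace the Hilbert space by two totally incomparable spaces.

\begin{lemma}\label{two}
There are a separable superreflexive space $E$, operators $J:\ell_1\to E$, $\pi:E\to Z$ and $\pi_r:E\to\ell_r$ for $r\in\{3/2,3\}$, and a number $0<\gamma<1$, such that $\pi J=U$ and
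\begin{equation}\label{holder}
\|Ja\|_E\le C\|a\|_1^{1-\gamma}\|\pi_rJa\|^\gamma\qquad(a\in\ell_1,\ r\in\{3/2,3\}).
\end{equation}
\end{lemma}

\begin{proof}
Let $\mu$ be the measure on $\{(i,j):i\ge1,\ j\ge0\}$ which gives mass $4^{-j}$ to the point $(i,j)$. Write $L_r=L_r(\mu)$; this space is isometric to $\ell_r$. For $h\in L_{3/2}\cap L_3$ put
\[
(Rh)_i=\sum_{j\ge0}2^{-j}h(i,j).
\]
Let $u_i$ and $v_i$ be the norms of the $i$-th row of $h$ in $L_{3/2}$ and in $L_3$. Then
\[
2^{-j}|h(i,j)|\le\min\{2^{j/3}u_i,\ 2^{-j/3}v_i\}.
\]
Summing two geometric series gives $|(Rh)_i|\le C\sqrt{u_iv_i}$. By H\"older's inequality,
\begin{equation}\label{R}
\|Rh\|_2\le C\|h\|_{L_{3/2}}^{1/2}\|h\|_{L_3}^{1/2}.
\end{equation}

Every $x$ in the unit ball of $\ell_2$ equals $Rh$ for some $h$ with $\|h\|_{L_\infty}\le1$ and $\|h\|_{L_1}\le4$. Indeed, for $x_i\ne0$ choose $j$ with $2^{-j-1}<|x_i|\le2^{-j}$ and put $h(i,j)=2^jx_i$; let $h$ vanish elsewhere. Applying this to the images of the unit vectors under the operator $T$ of Lemma~\ref{hilbert}, we obtain an operator $V:\ell_1\to L_1\cap L_\infty$ with $RV=T$.

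Let $E=Z\oplus_2L_{3/2}\oplus_2L_3$, let $\pi,\pi_{3/2},\pi_3$ be the coordinate projections, and let $Ja=(Ua,Va,Va)$. Suppose that $\|a\|_1=1$ and put $h=Va$. We have
\[
\|h\|_{L_3}\le\|h\|_{L_{3/2}}^{1/2}\|h\|_{L_\infty}^{1/2},\qquad
\|h\|_{L_{3/2}}\le\|h\|_{L_1}^{1/2}\|h\|_{L_3}^{1/2}.
\]
Hence, for either value of $r$, both $\|h\|_{L_{3/2}}$ and $\|h\|_{L_3}$ are at most $C\|h\|_{L_r}^{1/2}$. By \eqref{R} the same is true of $\|Ta\|_2$, and Lemma~\ref{hilbert} gives $\|Ua\|\le C\|h\|_{L_r}^{b/2}$. This proves \eqref{holder} with $\gamma=b/2$.
\end{proof}

We now form a diagonal space, following \cite{DFJP} and \cite{AF}. Inequality \eqref{holder} plays the role of the thinness conditions of \cite{AF}. We use the following theorem of B.~Beauzamy \cite{B}: if one space of a Banach couple $(A_0,A_1)$ is superreflexive, then so is the real interpolation space $(A_0,A_1)_{\eta,p}$, for all $0<\eta<1$ and $1<p<\infty$.

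\begin{proposition}\label{cover}
For every $1<p<\infty$, the space $Z$ is a quotient of a superreflexive space of class $\D_p$.
\end{proposition}

\begin{proof}
Use the notation of Lemma~\ref{two} and fix $0<\eta<\gamma$. For $k\ge1$ the formula
\[
\|x\|_{(k)}=2^{-\eta k}\inf\big\{\|a\|_1+2^k\|x-Ja\|_E:\ a\in\ell_1\big\}
\]
defines an equivalent norm on $E$. Let $D$ be the space of all $x\in E$ with
\[
\|x\|_D=\Big(\sum_{k\ge1}\|x\|_{(k)}^p\Big)^{1/p}<\infty .
\]
Give $A_0=J(\ell_1)$ the quotient norm. Since $A_0$ is continuously contained in $E$, the space $D$ is $(A_0,E)_{\eta,p}$ with an equivalent norm. Hence $D$ is superreflexive. Since $\|Ja\|_{(k)}\le2^{-\eta k}\|a\|_1$, we have $J(\ell_1)\subset D$. So the bounded operator $\pi:D\to Z$ is onto.

The map $x\mapsto(x,x,\dots)$ identifies $D$ with a subspace of the separable space $(\sum_k\oplus(E,\|\cdot\|_{(k)}))_p$. Each coordinate map is the inclusion $D\to E$, and it remains to show that this inclusion is strictly singular.

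Let $\|x\|_D=1$ and $k\ge1$. There is $a\in\ell_1$ with $\|a\|_1\le2\cdot2^{\eta k}$ and $\|x-Ja\|_E\le2\cdot2^{(\eta-1)k}$. For $r\in\{3/2,3\}$, inequality \eqref{holder} gives
\begin{align*}
\|x\|_E&\le2\cdot2^{(\eta-1)k}+C\,2^{\eta(1-\gamma)k}\big(\|\pi_rx\|+2^{(\eta-1)k}\big)^\gamma\\
&\le C\big(2^{(\eta-\gamma)k}+2^{\eta k}\|\pi_rx\|^\gamma\big),
\end{align*}
with $C$ independent of $x$ and $k$. Suppose that $\|x\|_E\ge c>0$ on the unit sphere of an infinite dimensional subspace $D_0$ of $D$. Choose $k$ with $C2^{(\eta-\gamma)k}<c/2$. The last inequality then shows that both $\pi_{3/2}$ and $\pi_3$ are bounded below on $D_0$. This is impossible, because $\ell_{3/2}$ and $\ell_3$ have no isomorphic infinite dimensional subspaces.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thB}]
We may assume that $Z$ is infinite dimensional. Part (3) follows from Proposition~\ref{cover}, since spaces of class $\D_r$ are $\ell_r$-saturated. Part (1) follows from Proposition~\ref{cover} and Corollary~\ref{HIquotient}.

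For (2), apply (1) to $Z^*$ and let $X$ be the resulting HI space. Then $Z=Z^{**}$ embeds into the separable superreflexive space $X^*$. Every infinite dimensional quotient of $X^*$ is the dual of a subspace of $X$. That subspace is reflexive and indecomposable, so its dual is indecomposable.
\end{proof}

\section{The case of arbitrary superreflexive spaces}\label{sgeneral}

As in \cite{AF}, Gowers' dichotomy reduces the general case to spaces with an unconditional basis.

\begin{proof}[Proof of Theorem~\ref{thA}]
By \cite{G}, the given space has an infinite dimensional subspace $Z$ which is HI or has an unconditional basis. In the first case $Z$ is itself isomorphic to a uniformly convex HI space. In the second case $Z$ is isomorphic to a separable superreflexive Banach lattice, and Theorem~\ref{thB}(1) applies.
\end{proof}

The construction also shows that uniformly convex HI spaces realize the local structure of every superreflexive space.

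\begin{corollary}
For every superreflexive space $W$ there are a uniformly convex HI space $X$ and a constant $C$ such that every finite dimensional subspace of $W$ is $C$-isomorphic to a $C$-complemented subspace of $X$.
\end{corollary}

\begin{proof}
We may assume $W\neq\{0\}$. Choose a sequence $(E_m)$ of nonzero finite dimensional subspaces of $W$ such that every nonzero finite dimensional subspace of $W$ is $2$-isomorphic to one of them. The space $Z=(\sum_m\oplus E_m)_2$ is superreflexive and of class $\D_2$. Let $X$ be the space constructed for Corollary~\ref{HIquotient}.

On a fixed summand $E_m$, each of the seminorms \eqref{defseminorm} is a constant multiple of the norm. All weights are therefore constant on $E_m\setminus\{0\}$, so $\Omega$ is linear on $E_m$. The map $z\mapsto(\Omega(z),z)$ embeds $E_m$ isometrically for the quasi-norm of $X$. Composing it with $Q$ and the $m$-th coordinate projection gives a projection of quasi-norm one onto its range. Passing to an equivalent uniformly convex norm changes these constants by a factor independent of $m$.
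\end{proof}

\section{Final discussion}

The main question left open is the full uniformly convex analogue of the theorem of Argyros and Raikoftsalis \cite{AR}.

\begin{problem}
Is every separable superreflexive space a quotient of a uniformly convex HI space?
\end{problem}

By Corollary~\ref{HIquotient}, it would be enough to show that every separable superreflexive space is a quotient of a superreflexive space of class $\D_p$ for some $p$. Apart from ensuring superreflexivity, the curvature hypothesis enters our argument only through Lemma~\ref{hilbert}.

The modulus of convexity in Theorem~\ref{thB} cannot in general be as good as that of $Z$. If $X$ has modulus of convexity of power type $2$, then $X^*$ has type $2$. By Maurey's extension theorem \cite{M}, every copy of $\ell_2$ in $X^*$ is then complemented. So $\ell_2$ is not a quotient of an HI space with modulus of convexity of power type $2$. This argument does not apply to the modulus of smoothness.

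\begin{problem}
Is $\ell_2$ a quotient of an HI space with modulus of smoothness of power type $2$?
\end{problem}

\end{document}
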